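\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title[Degeneration and $\lambda_1$ via a single test map]
{Fundamental tone of degenerating surfaces via a single test map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of Girouard's theorems on the
  first Laplace eigenvalue of metrics that concentrate to a point in a
  fixed conformal class, or whose conformal class degenerates on the
  torus or on the Klein bottle. All the upper bounds come from one
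  inequality, obtained by using a single sphere-valued map in the
  Rayleigh quotient. The matching lower bound $8\pi$ is also proved
  directly.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma$ be a closed connected surface, and write
$\mathcal{R}(\Sigma)$ for its set of smooth metrics of unit area. The
\emph{fundamental tone} $\lambda_1(g)$ of a metric $g$ is the smallest
positive eigenvalue of $\Delta_g=-\operatorname{div}\nabla$. We denote
the area measure by $dg$ and, for a conformal class $[g]$, we put
$$\nu([g])=\sup\bigl\{\lambda_1(\tilde g)\ \big|\
\tilde g\in[g]\cap\mathcal{R}(\Sigma)\bigr\}.$$
Girouard~\cite{girouard}, completing an outline of
Nadirashvili~\cite{nad}, found how large $\lambda_1$ can be along two
kinds of degenerating sequences. We first state his theorems, adding
the error terms that our proof provides.

\subsection{Concentration to a point}
In the first kind of degeneration, the conformal class is fixed and
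the area measure tends to a Dirac mass.
\begin{definition}
  Metrics $g_n\in\mathcal{R}(\Sigma)$ \emph{concentrate to
  $p\in\Sigma$} if the $g_n$-area of every neighborhood of $p$ tends
  to $1$.
\end{definition}
\begin{theorem}\label{thmpoint}
  Fix a conformal class $[g]$ on $\Sigma$ and a point $p\in\Sigma$.
  \begin{itemize}
  \item[a)] If $g_n\in[g]\cap\mathcal{R}(\Sigma)$ concentrate to $p$,
    then $\limsup\lambda_1(g_n)\leq8\pi$.
  \item[b)] There is such a sequence with $\lambda_1(g_n)\to8\pi$. In
    particular, $\nu([g])\geq8\pi$.
  \end{itemize}
\end{theorem}
This is proved in section~\ref{secpoint}.

\subsection{Degeneration of tori}
Each metric on the torus is conformally equivalent to a flat model
$$T_{a,b}=\mathbb{C}/\bigl(\mathbb{Z}+(a+ib)\mathbb{Z}\bigr),\qquad
0\leq a\leq\tfrac12,\quad b>0,\quad a^2+b^2\geq1.$$
A sequence of metrics is called \emph{degenerate} when its parameters
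$b_n$ tend to infinity.
\begin{theorem}\label{thmtorus}
  If $g$ is conformally equivalent to $T_{a,b}$, then
  $$8\pi\leq\nu([g])\leq8\pi+\frac{4\pi^2}{b}.$$
  Hence every degenerate sequence $(g_n)\subset\mathcal{R}(T^2)$
  satisfies $\nu([g_n])\to8\pi$ and $\limsup\lambda_1(g_n)\leq8\pi$.
\end{theorem}
This is proved in section~\ref{sectorus}. The flat equilateral torus of
unit area has $\lambda_1=8\pi^2/\sqrt3>8\pi$, so a sequence maximizing
$\lambda_1$ cannot be degenerate. This is the role of the theorem in
the solution of Berger's problem~\cite{nad}.

\subsection{Degeneration of Klein bottles}
For $b>0$, let $G_b$ be the group generated by $z\mapsto z+ib$ and
$z\mapsto\bar z+\pi$. The flat surfaces $K_b=\mathbb{C}/G_b$ represent
all conformal classes on the Klein bottle $\mathbb{K}$.
\begin{theorem}\label{thmklein}
  If $g$ is conformally equivalent to $K_b$, then
  $$8\pi\leq\nu([g])\leq
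  \min\Bigl\{8\pi+4\pi b,\ 12\pi+\frac{4\pi^3}{b}\Bigr\}.$$
  Hence, for $(g_n)\subset\mathcal{R}(\mathbb{K})$ with parameters $b_n$:
  \begin{itemize}
  \item[1.] if $b_n\to0$, then $\nu([g_n])\to8\pi$ and
    $\limsup\lambda_1(g_n)\leq8\pi$;
  \item[2.] if $b_n\to\infty$, then $\limsup\lambda_1(g_n)\leq12\pi$.
  \end{itemize}
\end{theorem}
This is proved in section~\ref{secklein}. The preprint version
of~\cite{girouard} prints the first conclusion as
$\limsup\lambda_1(g_n)=8\pi$. The equality must be read as a statement
about $\nu$, since the flat metrics of unit area have
$\lambda_1\leq4\pi b_n\to0$.

Friedlander and Nadirashvili~\cite{fn} introduced the infimum
$I(\Sigma)$ of $\nu$ over all conformal classes. As
in~\cite{girouard}, the last two theorems determine it.
\begin{corollary}
  $I(T^2)=I(\mathbb{K})=8\pi$.
\end{corollary}

\subsection{Earlier proofs and the present one}
For degenerating conformal classes, Girouard first shows that most of
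the area lies in a subcylinder or a M\"obius strip. He applies Hersch's
renormalization~\cite{hersch} there, selects circles on which the test
functions have small energy, and extends these functions harmonically.
The extensions are then estimated by Fourier series and their means
are corrected.

Kokarev~\cite[Lemma~3.1]{kokarev} gave a shorter proof of
Theorem~\ref{thmpoint}~a), combining Hersch's map with a cut-off of
small energy. Degenerations in higher genus were studied by
Petrides~\cite{petrides}. Karpukhin and Medvedev~\cite{km} computed the
limits of all conformal eigenvalues on all closed surfaces, by a
considerably longer analysis.

The closest work, and the shortest earlier proof for the torus that we
know, is due to Kang~\cite[Theorem~3.1]{kang}. It gives
$\nu\leq8\pi+2\pi^2/b$, along with bounds for higher eigenvalues. Kang
uses a pair of cut-offs $\sin\theta$, $\cos\theta$ with $\theta$
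piecewise affine. The first is controlled through a nodal interval of
an auxiliary periodic Sturm--Liouville problem. The second is used to
build a Schr\"odinger operator on $S^2$, to which one applies a theorem
bounding the integral of a potential by the number of negative
eigenvalues.

We use a pair $\sin\theta$, $\cos\theta$ as Kang does, and we cut off
Hersch's map as Kokarev does. What we add is that these can be
assembled into one map
$$F=(\cos\theta,\ \sin\theta\cdot\Phi)$$
of length exactly one and mean exactly zero. The first component is
balanced by rescaling $\theta$, and the others by applying Hersch's
lemma to the measure $\sin\theta\,dg$. It follows at once that
$\lambda_1$ is at most the energy of $F$. No concentration lemma,
auxiliary eigenvalue problem or result on Schr\"odinger operators is
needed, and the same inequality gives all four upper bounds above.
Other non-conformal maps from tori to $S^3$ have been used to study
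$\nu$ in~\cite{eir} and~\cite{morozov}.

The bound $\nu\geq8\pi$, and the idea of obtaining it from a spherical
bubble, are found in~\cite{fn} and~\cite{ce}. We include a direct proof
because Theorem~\ref{thmpoint}~b) asks for a concentrating sequence.

\section{Analytic background}
For $u\in H^1(\Sigma,\mathbb{R}^k)$, let
$D(u)=\int_\Sigma|\nabla u|^2\,dg$. This energy depends only on the
conformal class of $g$. Rayleigh's principle, summed over the
components of $u$, says that
$$\lambda_1(g)\int_\Sigma|u|^2\,dg\leq D(u)
\qquad\text{whenever}\qquad\int_\Sigma u\,dg=0.$$
The next two lemmas are classical. We recall their standard proofs for
completeness.

\subsection{Centers of mass}
For $\xi\in\mathbb{R}^{n+1}$ with $|\xi|<1$, the formula
$$\tau_\xi(x)=\xi+(1-|\xi|^2)\,\frac{x+\xi}{|x+\xi|^2}$$
defines a conformal diffeomorphism of the unit sphere $S^n$. It
multiplies lengths at $x$ by $(1-|\xi|^2)/|x+\xi|^2$.
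\begin{lemma}[Hersch~\cite{hersch}]\label{lemhersch}
  For every finite measure $\mu\geq0$ without atoms on $S^n$, there is
  $\xi$ with $|\xi|<1$ and $\int\tau_\xi\,d\mu=0$.
\end{lemma}
\begin{proof}
  We may assume $\mu(S^n)=1$. If $\xi\to\xi_0\in S^n$, then
  $\tau_\xi(x)\to\xi_0$ for all $x\neq-\xi_0$. By dominated
  convergence, $\xi\mapsto\int\tau_\xi\,d\mu$ extends continuously to
  the closed ball, as the identity on the boundary. By Brouwer's
  theorem it has a zero.
\end{proof}

\subsection{The sphere and the projective plane}
Let $X$ be $S^2$ or $\mathbb{R}P^2$. For $X=S^2$, let $\iota$ be the
identity map. For $X=\mathbb{R}P^2=S^2/\pm$, let $\iota$ be the
Veronese embedding
$$\iota(\pm x)=\sqrt{3/2}\,\bigl(xx^{T}-\tfrac13I\bigr)$$
into the unit sphere $S^4$ of the traceless symmetric $3\times3$
matrices. It induces three times the standard metric, and its
components are spherical harmonics of degree two. In both cases, then,
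$\Delta\iota=2\iota$ for the induced metric on $X$. Put
$\Lambda_X=2\Area(X)$ in this metric, so that
$$\Lambda_{S^2}=8\pi,\qquad\Lambda_{\mathbb{R}P^2}=12\pi.$$
\begin{lemma}[Li--Yau~\cite{ly}]\label{lemliyau}
  If $|\xi|<1$, then $D(\tau_\xi\circ\iota)\leq\Lambda_X$.
\end{lemma}
For $S^2$ this is just conformal invariance of the energy. The
computation below is needed only for the bound $12\pi$.
\begin{proof}
  Let $w=\langle\xi,\iota\rangle$ and $q=|\iota+\xi|^2=1+|\xi|^2+2w$.
  Then $\Delta w=2w$. Also $|\nabla w|^2+w^2\leq|\xi|^2$, because
  $\nabla w$ is the component of $\xi$ tangent to $\iota(X)$. Therefore
  \begin{align*}
    \Delta\log q=\frac{4wq+4|\nabla w|^2}{q^2}
    &\leq\frac{4wq-4w^2+4|\xi|^2}{q^2}\\
    &=1-\frac{(1-|\xi|^2)^2}{q^2}
    =1-\tfrac12|\nabla(\tau_\xi\circ\iota)|^2.
  \end{align*}
  Integrate over $X$.
\end{proof}

\subsection{The test map}
All our upper bounds come from the following inequality.
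\begin{proposition}\label{propmain}
  Let $g\in\mathcal{R}(\Sigma)$ and let $f:\Sigma\to[0,\pi]$ be a
  Lipschitz function with $\int_\Sigma\cos f\,dg\leq0$. If the open set
  $U=\{f>0\}$ admits a conformal embedding $\phi:U\to X$, then
  $$\lambda_1(g)\leq\Lambda_X+D(f).$$
\end{proposition}
\begin{proof}
  By the intermediate value theorem, there is $t\in(0,1]$ such that
  $\theta=tf$ satisfies $\int_\Sigma\cos\theta\,dg=0$. The measure
  $\sin\theta\,dg$ on $U$ is nonnegative, and its image under the
  injective map $\iota\circ\phi$ has no atoms. By
  Lemmas~\ref{lemhersch} and~\ref{lemliyau}, some map
  $\Phi=\tau_\xi\circ\iota\circ\phi$ satisfies
  $$\int_U\sin\theta\cdot\Phi\,dg=0,\qquad
  \int_U|\nabla\Phi|^2\,dg\leq\Lambda_X.$$
  Define $F=(\cos\theta,\ \sin\theta\cdot\Phi)$ on $U$, and $F=(1,0)$
  elsewhere. Then $|F|=1$ and $\int_\Sigma F\,dg=0$. Since $|\Phi|=1$,
  the derivatives of $\Phi$ are orthogonal to $\Phi$, so on $U$
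  \begin{equation}\label{eqgrad}
    |\nabla F|^2=|\nabla\theta|^2+\sin^2\theta\,|\nabla\Phi|^2
    \leq|\nabla f|^2+|\nabla\Phi|^2.
  \end{equation}
  Thus $F\in H^1$ and $D(F)\leq D(f)+\Lambda_X$. (To justify this
  across $\partial U$, replace $\theta$ by $\max(\theta-\delta,0)$. The
  resulting maps are Lipschitz on $\Sigma$, obey the
  bound~\eqref{eqgrad}, and converge uniformly to $F$ as $\delta\to0$.)
  Rayleigh's principle gives $\lambda_1(g)\leq D(F)$.
\end{proof}

\begin{corollary}\label{cormain}
  Let $[g]$ be a conformal class and let $f:\Sigma\to[0,\pi]$ be
  Lipschitz. If each of the sets $\{f>0\}$ and $\{f<\pi\}$ embeds
  conformally in $X$, then
  $$\nu([g])\leq\Lambda_X+D(f).$$
\end{corollary}
\begin{proof}
  We have $\cos(\pi-f)=-\cos f$. So for each metric of unit area in
  $[g]$, Proposition~\ref{propmain} applies to $f$ or to $\pi-f$.
\end{proof}

\section{Degeneration of tori}\label{sectorus}
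In this section and the next, $z=x+iy$ and energies are computed in
the flat metric. The lower bounds $\nu\geq8\pi$ are contained in
Theorem~\ref{thmpoint}~b), whose proof does not use these two sections.

\begin{proof}[Proof of Theorem~\ref{thmtorus}]
  On $T_{a,b}$, which has flat area $b$, take
  $$f=\frac{2\pi}{b}\dist(y,b\mathbb{Z}),\qquad
  D(f)=\frac{4\pi^2}{b}.$$
  The sets $\{f>0\}$ and $\{f<\pi\}$ are the cylinders
  $\{0<y<b\}/\mathbb{Z}$ and $\{|y|<b/2\}/\mathbb{Z}$. The map
  $z\mapsto e^{2\pi iz}$ embeds each of them conformally in
  $\mathbb{C}\cup\{\infty\}=S^2$. Apply Corollary~\ref{cormain}.
\end{proof}

\section{Degeneration of Klein bottles}\label{secklein}
The two upper bounds correspond to the two directions in which $K_b$
can be cut. Its flat area is $\pi b$.

\begin{proof}[Proof of Theorem~\ref{thmklein}]
  \emph{First bound: cylinders.}
  Take the $G_b$-invariant function
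  $$f=2\dist(x,\pi\mathbb{Z}),\qquad D(f)=4\pi b.$$
  The sets $\{f>0\}$ and $\{f<\pi\}$ are the cylinders
  $\{0<x<\pi\}/ib\mathbb{Z}$ and $\{|x|<\pi/2\}/ib\mathbb{Z}$. Each is
  embedded conformally in $S^2$ by $z\mapsto e^{2\pi z/b}$.
  Corollary~\ref{cormain} gives $\nu([g])\leq8\pi+4\pi b$.

  \smallskip\noindent
  \emph{Second bound: M\"obius strips.}
  Take the $G_b$-invariant function
  $$f=\frac{2\pi}{b}\dist(y,b\mathbb{Z}),\qquad
  D(f)=\frac{4\pi^3}{b}.$$
  The set $\{f<\pi\}$ is the quotient of the strip $\{|y|<b/2\}$ by
  $z\mapsto\bar z+\pi$. In the coordinate $\zeta=e^{iz}$ this
  transformation is the antipodal map $\zeta\mapsto-1/\bar\zeta$ of
  $S^2$. Hence $\zeta$ embeds $\{f<\pi\}$ conformally in
  $\mathbb{R}P^2$. The translation by $ib/2$ normalizes $G_b$, and so
  induces an isometry of $K_b$, which carries $\{f>0\}$ onto
  $\{f<\pi\}$. Corollary~\ref{cormain} gives
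  $\nu([g])\leq12\pi+4\pi^3/b$.
\end{proof}

\section{Concentration to a point}\label{secpoint}
It remains to prove Theorem~\ref{thmpoint}. Fix a conformal coordinate
$z$ with $z(p)=0$, defined on a neighborhood of the closure of the disk
$B=\{|z|<1\}$.

\subsection{The upper bound}
\begin{proof}[Proof of Theorem~\ref{thmpoint} a)]
  For $0<r<1$, let
  $$f=\pi\min\Bigl\{1,\frac{\log|z|}{\log r}\Bigr\}\ \text{ on }B,
  \qquad f=0\ \text{ on }\Sigma\setminus B.$$
  For large $n$ the disk $\{|z|\leq r\}$, on which $\cos f=-1$, has
  $g_n$-area at least $1/2$. Then $\int_\Sigma\cos f\,dg_n\leq0$. Since
  $\{f>0\}=B$ embeds conformally in $S^2$, Proposition~\ref{propmain}
  gives
  $$\limsup_{n\to\infty}\lambda_1(g_n)\leq8\pi+D(f)
  =8\pi+\frac{2\pi^3}{\log(1/r)}.$$
  Let $r\to0$.
\end{proof}

\subsection{A sequence attaining the bound}
Choose $g_0\in[g]$ equal to $|dz|^2$ on $B$. By shrinking its conformal
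factor outside $B$, arrange that $\Sigma\setminus B$ has $g_0$-area at
most $\pi$. Choose a smooth function $\rho$ on $\Sigma$ with
$\rho=|z|^2$ on $B$ and $\rho\geq1$ elsewhere. For $\epsilon>0$,
consider the metrics
$$g_\epsilon=\frac{\epsilon^2\,g_0}{\pi(\epsilon^2+\rho)^2}
\ \text{ on }\Sigma,\qquad
s_\epsilon=\frac{\epsilon^2\,|dz|^2}{\pi(\epsilon^2+|z|^2)^2}
\ \text{ on }S^2=\mathbb{C}\cup\{\infty\}.$$
They agree on $B$. The metric $s_\epsilon$ is round and has unit area,
so $\lambda_1(s_\epsilon)=8\pi$. It gives the disk $\{|z|<r\}$ the area
$r^2/(r^2+\epsilon^2)$. Moreover,
\begin{equation}\label{eqarea}
  \Area(\Sigma\setminus B,g_\epsilon)
  \leq\frac{\epsilon^2}{1+\epsilon^2}
  =\Area(S^2\setminus B,s_\epsilon).
\end{equation}
As $\epsilon\to0$, the area of $g_\epsilon$ therefore tends to $1$, and
the metrics rescaled to unit area concentrate to $p$.

\begin{proof}[Proof of Theorem~\ref{thmpoint} b)]
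  By part a), it suffices to show that
  $\liminf_{\epsilon\to0}\lambda_1(g_\epsilon)\geq8\pi$. Write
  $\|\cdot\|$ for the norm of $L^2(\Sigma,g_\epsilon)$, and $C$ for
  constants depending only on $g_0$ and $B$.

  Let $u$ be a first eigenfunction of $g_\epsilon$. Write $u=v+h$,
  where $v\in H^1_0(B)$ is extended by zero and $h\in H^1(\Sigma)$ is
  harmonic in $B$. Then $D(u)=D(v)+D(h)$.

  The function $v$ also extends by zero to $S^2$. Let $c$ be its mean
  for $s_\epsilon$. By~\eqref{eqarea} and Rayleigh's principle on the
  sphere,
  \begin{equation}\label{eqv}
    \|v-c\|^2\leq\int_{S^2}(v-c)^2\,ds_\epsilon\leq\frac{D(v)}{8\pi}.
  \end{equation}

  Since $h(p)$ is the $g_0$-mean of $h$ over $B$, the Poincar\'e
  inequality for $g_0$ gives $\int_\Sigma(h-h(p))^2\,dg_0\leq CD(h)$.
  On $\{|z|\leq1/2\}$, the mean value property of the Euclidean
  gradient gives $|\nabla h|^2\leq\frac4\pi D(h)$, and hence
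  $(h-h(p))^2\leq\frac4\pi|z|^2D(h)$. Now
  $(\epsilon^2+\rho)^2\geq\epsilon\rho^{3/2}$, and $1/|z|$ is integrable
  on $B$. Using the pointwise bound on $\{|z|\leq1/2\}$ and the
  Poincar\'e inequality on the complement, where $\rho\geq1/4$, we get
  \begin{equation}\label{eqh}
    \|h-h(p)\|^2
    \leq\epsilon\int_\Sigma\frac{(h-h(p))^2}{\rho^{3/2}}\,dg_0
    \leq C\epsilon\,D(h).
  \end{equation}

  As $u$ has mean zero, subtracting a constant does not decrease its
  norm. By~\eqref{eqv}, \eqref{eqh} and the Cauchy--Schwarz inequality,
  $$\|u\|^2\leq\bigl(\|v-c\|+\|h-h(p)\|\bigr)^2
  \leq\Bigl(\frac1{8\pi}+C\epsilon\Bigr)\bigl(D(v)+D(h)\bigr).$$
  The last factor is $D(u)=\lambda_1(g_\epsilon)\|u\|^2$. Thus
  $\lambda_1(g_\epsilon)\geq\bigl(\frac1{8\pi}+C\epsilon\bigr)^{-1}$,
  which tends to $8\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ce}
B.~Colbois and A.~El Soufi,
\emph{Extremal eigenvalues of the Laplacian in a conformal class of
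metrics: the ``conformal spectrum''},
Ann. Global Anal. Geom. \textbf{24} (2003), 337--349.

\bibitem{eir}
A.~El Soufi, S.~Ilias and A.~Ros,
\emph{Sur la premi\`ere valeur propre des tores},
S\'emin. Th\'eor. Spectr. G\'eom. \textbf{15} (1996--1997), 17--23.

\bibitem{fn}
L.~Friedlander and N.~Nadirashvili,
\emph{A differential invariant related to the first eigenvalue of the
Laplacian}, Internat. Math. Res. Notices (1999), no.~17, 939--952.

\bibitem{girouard}
A.~Girouard,
\emph{Fundamental tone, concentration of density to points and
conformal degeneration on surfaces}, arXiv:math/0510279;
published version in Canad. J. Math. \textbf{61} (2009), 548--565.

\bibitem{hersch}
J.~Hersch,
\emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes
sph\'eriques homog\`enes},
C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem{kang}
F.~Kang,
\emph{An upper bound for the second conformal eigenvalue on 2-tori},
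arXiv:2612.02700.

\bibitem{km}
M.~Karpukhin and V.~Medvedev,
\emph{On the Friedlander--Nadirashvili invariants of surfaces},
Math. Ann. \textbf{379} (2021), 1767--1805.

\bibitem{kokarev}
G.~Kokarev,
\emph{Variational aspects of Laplace eigenvalues on Riemannian
surfaces}, Adv. Math. \textbf{258} (2014), 191--239; arXiv:1103.2448.

\bibitem{ly}
P.~Li and S.-T.~Yau,
\emph{A new conformal invariant and its applications to the Willmore
conjecture and the first eigenvalue of compact surfaces},
Invent. Math. \textbf{69} (1982), 269--291.

\bibitem{morozov}
E.~Morozov,
\emph{Rotationally symmetric critical metrics for Laplace eigenvalues
on tori in a conformal class}, arXiv:2601.19196.

\bibitem{nad}
N.~Nadirashvili,
\emph{Berger's isoperimetric problem and minimal immersions of
surfaces}, Geom. Funct. Anal. \textbf{6} (1996), 877--897.

\bibitem{petrides}
R.~Petrides,
\emph{Existence and regularity of maximal metrics for the first Laplace
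eigenvalue on surfaces}, Geom. Funct. Anal. \textbf{24} (2014),
1336--1376.

\end{thebibliography}

\end{document}
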